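\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teoprin}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lema}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The sharp H\"older exponent for stability by central translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correa and Pujals showed that an invariant line bundle $E$ is hyperbolic if translating the dynamics along $E$ by $s$ moves the orbits by $O(|s|^\alpha)$ with $\alpha>1/2$. They asked whether $\alpha>1/3$ is enough when there is a unique continuation for both signs of $s$. We prove that it is, even without uniqueness, for $C^3$ diffeomorphisms for which $E$ is part of a dominated splitting. The exponent $1/3$ is optimal, and without domination $1/2$ cannot be lowered. The same method lowers the exponent in Tikhomirov's H\"older shadowing theorem from $1/2$ to $1/3$ when the center splits into lines. We also construct a skew-product that is stable by central translations and is not hyperbolic for any parameter in an interval, which answers a second question of Correa and Pujals.
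\end{abstract}

\section{Introduction}

A diffeomorphism is $C^1$ structurally stable exactly when it satisfies Axiom A and strong transversality, by the work of Robbin \cite{Ro71}, Robinson \cite{Ro76} and Ma\~n\'e \cite{Ma88}. For $r>1$ it is not known whether $C^r$ stability forces hyperbolicity \cite{Pu08}. Gan and Shi \cite{GS} list this as a problem even for partially hyperbolic diffeomorphisms with one-dimensional center. Hyperbolicity does follow if the distance from the conjugacy to the identity is at most a constant times the $C^0$ size of the perturbation; see Franks \cite{Fr72}, Guckenheimer \cite{Gu72} and Ma\~n\'e \cite{Ma75}. There is a parallel theory for pseudo-orbits. Pilyugin and Tikhomirov \cite{PT} proved that Lipschitz shadowing implies structural stability, and Tikhomirov \cite{Ti} proved that in class $C^2$ any H\"older exponent above $1/2$ will do.

Correa and Pujals \cite{CP} adapted Tikhomirov's method to perturbations that push along an invariant line bundle $E$, and obtained hyperbolicity of $E$ from H\"older stability with exponent above $1/2$. They raised two questions. Is an exponent above $1/3$ enough if there is a unique continuation for all parameters near zero? And if a partially hyperbolic set is stable by central translations, is its continuation hyperbolic for a dense set of parameters? As far as we know, the exponent $1/2$ has not been improved in either \cite{CP} or \cite{Ti}. In this article we answer both questions.

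Let $f$ be a diffeomorphism of a smooth Riemannian manifold $M$, and let $\La$ be a compact invariant set with a continuous $Df$-invariant splitting $T_\La M=E\oplus F$, $\dim E=1$. For $n\in\Z$ write $a^{(n)}(x)=\|Df^n_{|E(x)}\|$, and put $a=a^{(1)}$. We use the following notions.

\begin{enumerate}
\item $E$ is \emph{oriented} if it has a continuous unit section $e$ with $Df(e(x))=a(x)e(f(x))$. We then denote by $\ell$ the linear form with kernel $F$ and $\ell(e)=1$.
\item $E$ is \emph{dominated} if $F=E^-\oplus E^+$ for continuous invariant bundles, possibly trivial, and there are $C>0$ and $\lambda_0\in(0,1)$ such that for $x\in\La$ and $n\geq0$
\[\|Df^n_{|E^-(x)}\|\leq C\lambda_0^n\,a^{(n)}(x),\qquad \|Df^{-n}_{|E^+(x)}\|\leq C\lambda_0^n\,a^{(-n)}(x).\]
We do not assume that $E^-$ is contracted or that $E^+$ is expanded.
\item For oriented $E$, an \emph{$E$-translation} is a family $f_s=\psi_s\circ f$, where $\psi_s$ is the flow of a $C^1$ vector field $X$ with $\ell(X)>0$ on $\La$. Its \emph{displacement} is
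\[\Delta(s)=\sup_{x\in\La}\ \inf_{y\in M}\ \sup_{n\in\Z}\ d(f^n(x),f_s^n(y)).\]
\item $\La$ is \emph{$\alpha$-stable by $E$-translations} if some $E$-translation has $\Delta(s)=O(|s|^\alpha)$ as $s\to0$. This holds whenever there are maps $\varphi_s:\La\to M$ with $\varphi_s\circ f=f_s\circ\varphi_s$ and $d(i,\varphi_s)=O(|s|^\alpha)$, where $i$ is the inclusion. The latter is the condition in \cite{CP}.
\item $\La$ is \emph{$\alpha$-H\"older-stable by $C^3$ perturbations} if there is $C>0$ such that every $g$ that is $C^3$-close to $f$ admits $\varphi:\La\to M$ with $\varphi\circ f=g\circ\varphi$ and $d(i,\varphi)\leq Cd_{C^3}(f,g)^\alpha$.
\item $\La$ is \emph{$E$-hyperbolic} if $E$ is uniformly contracted or uniformly expanded.
\end{enumerate}

For non-integer $r$, the class $C^r$ is the usual H\"older class. Only a neighborhood of $\La$ plays a role below.

The third item needs a comment. The arXiv version of \cite{CP} mentions no complement $F$ and asks that $\langle X,e\rangle>0$. Its proof uses the identity $\langle Df(u),e\rangle=a\langle u,e\rangle$, which amounts to the invariance of $E^\perp$. In that case we may take $F=E^\perp$, and the two definitions agree. Some condition of this kind is necessary. For $f(t,y)=(t+y,y)$ and $X=\partial_t$, the origin has the Lipschitz continuation $(0,-s)$, although the $t$-axis is a neutral invariant direction. Transversality to the invariant complement is also the condition used in \cite{GS}.

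Our main result is the following.

\begin{teoprin}\label{main}
Let $f$ be a $C^r$ diffeomorphism with $2\leq r\leq3$, and let $\La$ be a chain transitive set on which $E$ is oriented and dominated. Suppose that some $E$-translation satisfies
\[\liminf_{s\to0^-}\Delta(s)=0\qquad\text{and}\qquad\liminf_{s\to0^+}\frac{\Delta(s)}{s^{1/r}}=0.\]
Then $\La$ is $E$-hyperbolic. For $r=2$ it is enough that the second lower limit be finite.

In particular, if $f$ is $C^3$ and $\La$ is $\alpha$-stable by $E$-translations with $\alpha>1/3$, then $\La$ is $E$-hyperbolic.
\end{teoprin}

The continuation need not be unique, injective or continuous on $\La$. A rate is required on only one side of $s=0$, and the sides can be exchanged by reversing $e$ and $X$. The hypothesis on the other side cannot be dropped, as $t\mapsto t-t^2$ shows. Theorem \ref{main} applies to each center line of a partially hyperbolic set. For $C^3$ maps it therefore lowers the exponent in the partially hyperbolic corollaries of \cite{CP}. For example:

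\begin{coro}\label{coroA}
Let $f$ be $C^3$, and let $\La$ be a chain transitive set with a dominated splitting
\begin{equation}\label{split}
T_\La M=E^s\oplus E_1\oplus\dots\oplus E_k\oplus E^u,
\end{equation}
where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded and $\dim E_j=1$. If every $E_j$ is oriented and $\La$ is $\alpha$-H\"older-stable by $C^3$ perturbations with $\alpha>1/3$, then $\La$ is hyperbolic.
\end{coro}

Without domination we obtain the endpoint form of the theorem of \cite{CP}, and we also allow lower regularity.

\begin{teoprin}\label{general}
Let $f$ be a $C^r$ diffeomorphism with $1<r\leq2$, and let $\La$ be a chain transitive set on which $E$ is oriented. If some $E$-translation satisfies $\liminf_{s\to0^+}\Delta(s)/s^{1/r}=0$, then $\La$ is $E$-hyperbolic.
\end{teoprin}

In this generality neither smoothness nor a unique two-sided continuation lowers the exponent $1/2$. Let $\chi\geq0$ be a $C^\infty$ function on $\R^2$ that vanishes exactly on the union of the two nonnegative half-axes. Near the origin put
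\[f_s(t,y)=(t+y^2-t^2+s,\ y+\chi(t,y)).\]
Then $Df_0(0)$ is the identity, and we take the two axes as $E$ and $F$. The only fixed point of $f_s$ is $(\sqrt s,0)$ for $s\geq0$ and $(0,\sqrt{-s})$ for $s\leq0$. So the origin has a unique continuation, at distance $|s|^{1/2}$, and it is not $E$-hyperbolic. The first question thus has a positive answer with domination and a negative one without it.

The proof of Theorem \ref{main} also applies to pseudo-orbits, and there no orientation is needed. We say that $f$ has \emph{$\alpha$-H\"older shadowing near $\La$} if there are $C>0$ and a neighborhood $U$ of $\La$ such that, for small $d$, every finite $d$-pseudo-orbit in $U$ is $Cd^\alpha$-shadowed by an orbit of $f$.

\begin{teoprin}\label{shadow}
Let $f$ be a $C^r$ diffeomorphism with $2\leq r\leq3$, and let $\La$ be a chain transitive set on which $E$ is dominated. If $f$ has $\alpha$-H\"older shadowing near $\La$ with $\alpha>1/r$, then $\La$ is $E$-hyperbolic.
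\end{teoprin}

When the splitting is global, no recurrence assumption is needed.

\begin{coro}\label{coroB}
Let $f$ be a $C^3$ diffeomorphism of a closed manifold with a splitting as in \eqref{split} over $\La=M$. Then $f$ satisfies Axiom A and strong transversality if and only if it has $\alpha$-H\"older shadowing for some $\alpha>1/3$. If the $E_j$ are oriented, this is also equivalent to $M$ being $\alpha$-H\"older-stable by $C^3$ perturbations for some $\alpha>1/3$.
\end{coro}

Tikhomirov \cite[Example 1.1]{Ti} gave a $C^\infty$ circle diffeomorphism with $1/3$-H\"older shadowing that is not structurally stable. In this class, Corollary \ref{coroB} closes the gap between his example and his theorem.

Our last result concerns skew-products $f(x,t)=(h(x),g(x,t))$ with one-dimensional fibers and their translations $f_s(x,t)=(h(x),g(x,t)+s)$. Its first item shows that the exponents in Theorems \ref{main} and \ref{general} are optimal; for $r=3$ such an example is suggested in \cite{CP}, following \cite{Pu06}. Its second item answers the second question in the negative.

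\begin{teoprin}\label{examples}
There are skew-products over a surface diffeomorphism with the following properties. Each $f_s$ has a locally maximal, transitive, partially hyperbolic set $\La_s$, whose center is the fiber direction and whose periodic points are dense and hyperbolic. There are conjugacies $\varphi_s:\La_0\to\La_s$ that depend continuously on $s$, with $\varphi_0=i$. In addition, either one of the following can be required.
\begin{enumerate}
\item For a given $r\in(1,3]$, $r\neq2$, the map $f$ is $C^r$ (and $C^\infty$ if $r=3$), $d(i,\varphi_s)\leq|s|^{1/r}$ for small $|s|$, and $\La_0$ is not hyperbolic.
\item The map $f$ is $C^\infty$, and $\La_s$ is not hyperbolic for any $s\in[-1/2,1/2]$.
\end{enumerate}
\end{teoprin}

These examples are claimed to be stable only along the family $f_s$, so they do not decide the $C^r$ stability conjecture.

Section 2 treats H\"older stability, Section 3 treats shadowing, and Section 4 contains the skew-products.

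\section{H\"older Stability - Proof of Theorems \ref{main} and \ref{general}}

In \cite{Ti} and \cite{CP} the dynamics is compared with its linear part. The error is quadratic, and this is the source of the exponent $1/2$. We compare the dynamics along $E$ with a sequence of M\"obius maps instead, so that the error becomes cubic. In the coordinate $1/t$ these maps are affine, and their quadratic coefficients cancel when we subtract an orbit pushed down from an orbit pushed up. This is a cross-ratio argument of the kind familiar in one-dimensional dynamics \cite{MS}. The remaining difficulty is that center manifolds need not be $C^2$ and $E^\pm$ need not be hyperbolic. We deal with it by adding to the central coordinate a small term that increases because of the domination.

We first reduce the problem to single orbits. The next lemma is the line bundle case of a theorem of Sacker--Sell \cite{SS} and Selgrade \cite{Se}, applied to the dual cocycle. We include a proof, using a Lyapunov function in the manner of Lewowicz \cite{Le}.

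\begin{lema}\label{linear}
If $\La$ is chain transitive and $\inf_{n\in\Z}a^{(n)}(x)=0$ for every $x\in\La$, then $\La$ is $E$-hyperbolic.
\end{lema}

\begin{proof}
By compactness there is $N_0$ such that each $x$ has $a^{(n)}(x)<1/2$ for some $|n|\leq N_0$. Iterating, each $x$ has $a^{(n)}(x)<2^{-k}$ for some $|n|\leq kN_0$. Choose $k$ with $2^k>2kN_0$, and put $N=kN_0$, $\xi_j=1/a^{(j)}$ and
\[y=\sum_{j=0}^{N-1}(N-j)\,\xi_j-\sum_{j=1}^{N}(N+1-j)\,\xi_{-j}.\]
Since $\xi_j\circ f=a\,\xi_{j+1}$ and $\xi_0=1$, we get
\[\frac{y\circ f}{a}-y=\sum_{0<|j|\leq N}\xi_j-2N>0.\]
So $f$ maps the compact set $\{y\geq0\}$ into the open set $\{y>0\}$. Sufficiently fine chains in $\La$ cannot leave $\{y\geq0\}$. By chain transitivity, either $y>0$ on $\La$ or $y<0$ on $\La$. In the first case $a\leq\lambda\,(y\circ f)/y$ for some $\lambda<1$, and $E$ is uniformly contracted. In the second case $a\geq\lambda^{-1}(y\circ f)/y$ for some $\lambda<1$, and $E$ is uniformly expanded.
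\end{proof}

Fix $x\in\La$, and write $x_n=f^n(x)$, $a_n=a(x_n)$ and $a^{(n)}=a^{(n)}(x)$. Choose unit vectors $e_n\in E(x_n)$ with $Df(e_n)=a_ne_{n+1}$. This is always possible along an orbit, and if $E$ is oriented we take $e_n=e(x_n)$. Let $\ell$ be the corresponding form on each $T_{x_n}M$, so that $\ell(Df(u))=a_n\ell(u)$. Put
\[\Phi_n=\exp_{x_{n+1}}^{-1}\circ f\circ\exp_{x_n}.\]
All constants below are independent of $x$ and $n$.

Fix $L\geq2$. For $\delta,\sigma>0$, we call $(u_n)_{n\in\Z}$, with $u_n\in T_{x_n}M$, a \emph{$(\delta,\sigma)$-upper sequence} if for all $n$ the errors $w_{n+1}=u_{n+1}-\Phi_n(u_n)$ satisfy
\[|u_n|\leq\delta,\qquad \ell(w_n)\geq\sigma,\qquad |w_n|\leq L\,\ell(w_n).\]
A \emph{$(\delta,\sigma)$-lower sequence} is defined in the same way with $-\ell$ in place of $\ell$.

\begin{lema}\label{push}
Given an $E$-translation, there are $c>0$ and $L\geq2$ with the following property. If $s\neq0$ and $\delta$ are small and $\Delta(s)<\delta$, then every orbit of $\La$ carries a $(\delta,c|s|)$-upper sequence when $s>0$, and a $(\delta,c|s|)$-lower sequence when $s<0$.
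\end{lema}

\begin{proof}
Take an orbit $(y_n)$ of $f_s$ with $d(x_n,y_n)\leq\delta$, and put $u_n=\exp_{x_n}^{-1}(y_n)$. Then
\[w_{n+1}=\exp_{x_{n+1}}^{-1}\big(\psi_s(f(y_n))\big)-\exp_{x_{n+1}}^{-1}\big(f(y_n)\big)=s\,\big(X(x_{n+1})+o(1)\big),\]
where $o(1)$ tends to zero uniformly as $(s,\delta)\to0$. It suffices to take $c=\frac12\min_\La\ell(X)$ and $L$ large.
\end{proof}

This already settles the case without domination.

\begin{proof}[Proof of Theorem \ref{general}]
We have $|\ell(\Phi_n(u))-a_n\ell(u)|\leq C|u|^r$ for small $u$. By hypothesis there are arbitrarily small $s>0$ and $\delta>\Delta(s)$ with $C\delta^r\leq cs/2$. Take an upper sequence from Lemma \ref{push} and put $t_n=\ell(u_n)$. The sequence $(t_n)$ is bounded, and
\[\frac{t_{n+1}}{a^{(n+1)}}\geq\frac{t_n}{a^{(n)}}+\frac{cs}{2a^{(n+1)}}.\]
Suppose that $\inf_na^{(n)}>0$. Then $t_n/a^{(n)}$ is bounded, and summing the inequality gives $\sum_{n\in\Z}1/a^{(n)}<\infty$. Hence the strictly increasing sequence $t_n/a^{(n)}$ tends to zero both as $n\to+\infty$ and as $n\to-\infty$, which is impossible. So Lemma \ref{linear} applies.
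\end{proof}

For the rest of this section $f$ is $C^r$ with $2\leq r\leq3$, and $E$ is dominated. Taylor's formula gives uniformly bounded bilinear maps $Q_n$ with
\begin{equation}\label{taylor}
|\Phi_n(u)-Df(u)-Q_n(u,u)|\leq\omega(\delta)|u|^2\qquad\text{for }|u|\leq\delta.
\end{equation}
Here $\omega(\delta)\to0$ as $\delta\to0$, and $\omega(\delta)=O(\delta^{r-2})$. Since $r\leq3$, we may assume that $\omega(\delta)\geq\delta$. Put $b_n=\ell(Q_n(e_n,e_n))$.

The following proposition uses neither recurrence nor a global orientation.

\begin{prop}\label{key}
Given $L$, there are $c_0,\delta_0>0$ with the following property. Suppose that the orbit of $x$ carries a $(\delta,\sigma)$-upper sequence and a $(\delta',\sigma')$-lower sequence, where
\[\delta'\leq\delta\leq\delta_0,\qquad \delta^2\omega(\delta)\leq c_0\sigma,\qquad \delta'\leq c_0\sigma.\]
Then
\begin{equation}\label{alt}
\sum_{n\geq0}a^{(n)}(x)<\infty\qquad\text{or}\qquad\sum_{n\leq0}a^{(n)}(x)<\infty.
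\end{equation}
\end{prop}

There is no condition on $\sigma'$ beyond $\sigma'>0$. This is why Theorem \ref{main} needs a rate on one side only.

To prove the proposition we first reduce to one dimension, using the usual adapted norms (compare \cite{Go}). Fix $\lambda\in(\lambda_0,1)$, and for $v\in E^\pm(z)$, $z\in\La$, put
\[|v|_\pm=\sum_{n\geq0}\lambda^{-n}\,\frac{|Df^{\mp n}(v)|}{a^{(\mp n)}(z)}.\]
These norms are uniformly equivalent to the Riemannian one. They satisfy $|Df(v)|_-\leq\lambda a(z)|v|_-$ on $E^-$ and $|Df(v)|_+\geq\lambda^{-1}a(z)|v|_+$ on $E^+$. For $u=\ell(u)e_n+u^-+u^+\in T_{x_n}M$ define
\[\nu(u)=|u^+|_++|u^-|_-,\qquad \kappa(u)=|u^+|_+-|u^-|_-.\]
The function $\kappa$ is uniformly Lipschitz on the tangent spaces, $|\kappa|\leq\nu$, and
\begin{equation}\label{cone}
\kappa(Df(u))\geq a_n\kappa(u)+(1-\lambda)a_n\nu(u).
\end{equation}

\begin{lema}\label{reduce}
There are $K,K_1>0$ such that for all small $\delta$ the functions $\tau^\pm=\ell\pm K\delta\kappa$ have the following property. Let $u\in T_{x_n}M$ with $|u|\leq\delta$, and let $u'=\Phi_n(u)+w$ with $|w|\leq\pm L\,\ell(w)$. Then
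\[\pm\Big(\tau^\pm(u')-a_n\tau^\pm(u)-b_n\tau^\pm(u)^2\Big)\geq\tfrac12|\ell(w)|-K_1\omega(\delta)\,\tau^\pm(u)^2.\]
\end{lema}

\begin{proof}
Fix the sign, and write $t=\ell(u)$, $\tau=\tau^\pm(u)$ and $\nu=\nu(u)$. We assume that $K\delta\leq1$ and $\omega(\delta)\leq1$, and we denote by $C$ constants that do not depend on $K$ or $\delta$.

We have $|t-\tau|\leq\nu$ and $|u|\leq C(|t|+\nu)$, and the numbers $|t|$, $|\tau|$, $\nu$ are at most $C\delta$. Therefore
\[|u|^2\leq C(\tau^2+\delta\nu),\qquad |t^2-\tau^2|\leq C\delta\nu,\qquad |\ell(Q_n(u,u))-b_nt^2|\leq C\delta\nu.\]
Together with \eqref{taylor} and \eqref{cone}, these estimates give
\begin{align*}
\pm\big(\ell(u')-a_nt-b_n\tau^2\big)&\geq|\ell(w)|-C\delta\nu-C\omega(\delta)\tau^2,\\
\kappa(u')-a_n\kappa(u)&\geq(1-\lambda)a_n\nu-C(\tau^2+\delta\nu)-CL|\ell(w)|.
\end{align*}
Add $K\delta$ times the second inequality to the first. The resulting left side is the one in the statement, and the right side is at least
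\[(1-CLK\delta)\,|\ell(w)|+\big(K(1-\lambda)\min a-C\big)\,\delta\nu-C\big(\omega(\delta)+K\delta\big)\,\tau^2.\]
Choose $K$ so that the middle coefficient is nonnegative, and then $\delta$ so small that $CLK\delta\leq1/2$. Since $\delta\leq\omega(\delta)$, the lemma follows.
\end{proof}

The next lemma is the one-dimensional core of the argument. It starts from the observation, also used in \cite{Ti} and \cite{CP}, that a sequence pushed in a fixed direction changes sign at most once.

\begin{lema}\label{mobius}
Let $A\geq1$, $0<\delta'\leq\delta$ and $\sigma>2A\delta'$. Let
\[M_n(t)=\frac{a_nt}{1-\beta_nt},\qquad 0<a_n\leq A,\qquad |\beta_n|\,\delta\leq\tfrac12.\]
Suppose that there are real sequences with $|p_n|\leq\delta$, $|q_n|\leq\delta'$ and
\[p_{n+1}\geq M_n(p_n)+\sigma,\qquad q_{n+1}<M_n(q_n)\qquad\text{for all }n\in\Z.\]
Then \eqref{alt} holds.
\end{lema}

\begin{proof}
For $|t|\leq\delta$, the number $M_n(t)$ has the sign of $t$, and $|M_n(t)|\leq2A|t|$. If $p_n\geq0$ then $p_{n+1}\geq\sigma$. If $p_{n+1}<0$ then $p_n<-\sigma/(2A)$. Hence there is $N$ such that, on each of the half-lines $n\geq N$ and $n\leq-N$, the sign of $p_n$ is constant and $|p_n|>\delta'$.

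Also, $q_n\leq0$ implies $q_{n+1}<0$. After increasing $N$, one of two cases holds:
\begin{enumerate}
\item[(a)] $q_n<0$ for all $n$ in $I=[N,+\infty)$;
\item[(b)] $q_n>0$ for all $n$ in $I=(-\infty,-N]$.
\end{enumerate}
For $n\in I$ put $D_n=1/p_n-1/q_n$. Since $|q_n|<|p_n|$, we have $D_n>0$ in case (a) and $D_n<0$ in case (b).

Let $n,n+1\in I$. Then $p_{n+1}$ and $M_n(p_n)$ have the same sign, and so do $q_{n+1}$ and $M_n(q_n)$. With $\mu=\sigma/(2A\delta^2)$ we obtain
\[\frac1{M_n(p_n)}-\frac1{p_{n+1}}=\frac{p_{n+1}-M_n(p_n)}{p_{n+1}M_n(p_n)}\geq\mu,\qquad \frac1{q_{n+1}}>\frac1{M_n(q_n)}.\]
Since $1/M_n(t)=(1/t-\beta_n)/a_n$, the coefficient $\beta_n$ cancels on subtraction, and
\[D_{n+1}\leq\frac{D_n}{a_n}-\mu.\]
Multiplying by $a^{(n+1)}=a_na^{(n)}$ and summing, we get for $j<k$ in $I$
\[\mu\sum_{n=j+1}^{k}a^{(n)}\leq a^{(j)}D_j-a^{(k)}D_k.\]
In case (a) take $j=N$; the right side is at most $a^{(N)}D_N$ for every $k$. In case (b) take $k=-N$; the right side is at most $a^{(-N)}|D_{-N}|$ for every $j$. Either way \eqref{alt} follows.
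\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $(u_n)$ be the upper sequence and $(v_n)$ the lower one. Apply Lemma \ref{reduce} to both with the same $\delta$, and put $p_n=\tau^+(u_n)$, $q_n=\tau^-(v_n)$ and $\omega=\omega(\delta)$. There is a constant $B$ with $|p_n|\leq B\delta$ and $|q_n|\leq B\delta'$, and
\begin{align*}
p_{n+1}&\geq a_np_n+(b_n-K_1\omega)p_n^2+\sigma/2,\\
q_{n+1}&\leq a_nq_n+(b_n+K_1\omega)q_n^2-\sigma'/2.
\end{align*}
For $0\leq\eta\leq1$ define $M_n$ as in Lemma \ref{mobius} with $\beta_n=(b_n+\eta)/a_n$. The $\beta_n$ are bounded independently of $\eta$. So there is $K_2$, independent of $\eta$, such that for small $\delta$ and $|t|\leq B\delta$
\[|M_n(t)-a_nt-(b_n+\eta)t^2|=\frac{a_n\beta_n^2|t|^3}{1-\beta_nt}\leq K_2\,\omega\,t^2.\]
Take $\eta=(K_1+K_2)\omega$, which is at most $1$ if $\delta_0$ is small. Then for $|t|\leq B\delta$
\[a_nt+(b_n+K_1\omega)t^2\leq M_n(t)\leq a_nt+(b_n+2\eta)t^2.\]
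It follows that $q_{n+1}<M_n(q_n)$. If $c_0$ is small, it also follows that
\[p_{n+1}\geq M_n(p_n)-3\eta B^2\delta^2+\sigma/2\geq M_n(p_n)+\sigma/4.\]
Put $A=\max\{1,\max a\}$. Decreasing $c_0$ and $\delta_0$, we have $\sigma/4>2AB\delta'$ and $|\beta_n|B\delta\leq1/2$. Lemma \ref{mobius}, with the constants $B\delta$, $B\delta'$ and $\sigma/4$, gives \eqref{alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$ and $L$ from Lemma \ref{push}, and then $c_0$ and $\delta_0$ from Proposition \ref{key}. There are arbitrarily small $s>0$ and $\delta$ with
\[\Delta(s)<\delta,\qquad \delta^2\omega(\delta)\leq c_0cs.\]
For $r>2$, take $\delta=\epsilon s^{1/r}$ with $\epsilon$ small and fixed, and use $\delta^2\omega(\delta)=O(\delta^r)$. For $r=2$, take $\delta=Bs^{1/2}$ with $B$ larger than the second lower limit, and use $\omega(\delta)\to0$.

Fix such $s$ and $\delta$, and put $\delta'=\min\{\delta,c_0cs\}$. By the first hypothesis there is a small $s'<0$ with $\Delta(s')<\delta'$. By Lemma \ref{push}, every orbit of $\La$ carries a $(\delta,cs)$-upper sequence and a $(\delta',c|s'|)$-lower sequence. So \eqref{alt} holds at every point, and Lemma \ref{linear} finishes the proof.
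\end{proof}

\begin{proof}[Proof of Corollary \ref{coroA}]
Let $X$ be a compactly supported $C^\infty$ vector field that is close, on $\La$, to the sum of the unit sections orienting the $E_j$. Then $f_s=\psi_s\circ f$ is an $E_j$-translation for every $j$, and $d_{C^3}(f,f_s)=O(|s|)$. Thus $\Delta(s)=O(|s|^\alpha)$. By Theorem \ref{main}, each $E_j$ is uniformly contracted or uniformly expanded.
\end{proof}

\section{H\"older Shadowing - Proof of Theorem \ref{shadow}}

Here no perturbed orbit is given, so we have to construct the upper and lower sequences. We push along a central curve until the pseudo-orbit settles. It cannot cross from one side of the orbit of $x$ to the other, because by Lemma \ref{reduce} no true orbit can follow such a crossing.

We use the plaque family theorem \cite[Theorem 5.5]{HPS}. Applied to $E^-\oplus E$ and to $E\oplus E^+$, it gives two families of plaques. Their intersections form a continuous, locally invariant family of $C^1$ curves, tangent to $E$ at their centers. Along the orbit of $x$ we parametrize these curves by $\ell$. We obtain $C^1$ maps $W_n$ into $T_{x_n}M$ and continuous real functions $G_n$, all defined on a fixed interval around $0$, with
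\[W_n(0)=0,\quad \ell(W_n(t))=t,\quad |W_n'(t)|\leq2,\quad \Phi_n(W_n(t))=W_{n+1}(G_n(t)),\quad |G_n(t)|\leq C|t|.\]
Fix $\theta$ with $1/r<\theta<\min\{\alpha,1\}$.

\begin{lema}\label{settle}
Suppose that $f$ has $\alpha$-H\"older shadowing near $\La$, and take $L=2$. For every small $d>0$, every orbit of $\La$ carries a $(2d^\theta,d)$-upper sequence and a $(2d^\theta,d)$-lower sequence.
\end{lema}

\begin{proof}
Put $\delta=d^\theta$, so that $d$ and $d^\alpha$ are $o(\delta)$ as $d\to0$. Given $m\in\Z$, define
\[t_m=-\delta,\qquad t_{n+1}=\max\{G_n(t_n)+d,\,-\delta\},\]
for as long as $t_n\leq\delta$. We claim that $t_n\leq\delta$ for all $n\geq m$.

Otherwise, let $k$ be the first index with $t_k>\delta$, and let $j<k$ be the last index with $t_j=-\delta$. For $j\leq n<k$ we have $|t_n|\leq\delta$ and $t_{n+1}=G_n(t_n)+d$. In particular $t_k\leq C\delta$. The points $\exp_{x_n}(W_n(t_n))$, $j\leq n\leq k$, form a $Cd$-pseudo-orbit close to $\La$. Shadowing gives vectors $z_n\in T_{x_n}M$ with
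\[z_{n+1}=\Phi_n(z_n),\qquad |z_n-W_n(t_n)|\leq Cd^\alpha.\]
So $|z_n|\leq\bar\delta$, where $\bar\delta$ is a fixed multiple of $\delta$. Apply Lemma \ref{reduce} with $\bar\delta$ and $w=0$, and put $\zeta_n=\tau^-(z_n)$. Then
\[\zeta_{n+1}\leq\zeta_n\big(a_n+(b_n+K_1\omega(\bar\delta))\,\zeta_n\big).\]
For small $d$ the second factor is positive, so $\zeta_n<0$ implies $\zeta_{n+1}<0$. On the other hand $\zeta_n=t_n+O(d^\alpha)+O(\delta^2)$, which gives $\zeta_j<0<\zeta_k$. This contradiction proves the claim.

Let $m\to-\infty$ and pass to a diagonal subsequence. We obtain $t_n\in[-\delta,\delta]$ with $t_{n+1}\geq G_n(t_n)+d$ for all $n\in\Z$. Put $u_n=W_n(t_n)$. Then $|u_n|\leq2\delta$, and the errors
\[w_{n+1}=W_{n+1}(t_{n+1})-W_{n+1}(G_n(t_n))\]
satisfy $\ell(w_{n+1})\geq d$ and $|w_{n+1}|\leq2\ell(w_{n+1})$. This is the upper sequence. Replacing $e_n$ by $-e_n$ gives the lower one.
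\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
For $\delta=2d^\theta$ we have $\delta^2\omega(\delta)=O(d^{r\theta})=o(d)$. Fix $d$ so small that $\delta\leq\delta_0$ and $\delta^2\omega(\delta)\leq c_0d$. Then fix $d'<d$ with $2(d')^\theta\leq c_0d$. Lemma \ref{settle} provides an upper sequence for $d$ and a lower sequence for $d'$. Proposition \ref{key} gives \eqref{alt} at every point, and Lemma \ref{linear} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroB}]
Axiom A and strong transversality imply Lipschitz shadowing \cite{Pi} and stability with a Lipschitz estimate \cite{Ro71}.

For the converse, let $B^\pm(x)$ be the space of $v\in T_xM$ with $|Df^n(v)|\to0$ as $n\to\pm\infty$. Ma\~n\'e \cite{Ma77} proved that $f$ satisfies Axiom A and strong transversality if and only if $B^+(x)+B^-(x)=T_xM$ for every $x$. The proofs of Theorems \ref{main} and \ref{shadow} establish \eqref{alt} without using chain transitivity. Under either hypothesis, with $X$ chosen as for Corollary \ref{coroA} in the second case, each $E_j(x)$ therefore lies in $B^+(x)$ or in $B^-(x)$. Since $E^s(x)\subset B^+(x)$ and $E^u(x)\subset B^-(x)$, Ma\~n\'e's condition holds.
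\end{proof}

\section{Continuous Stability - Proof of Theorem \ref{examples}}

In both examples the fiber maps strictly decrease distances, which gives stability, but their derivative equals $1$ on a closed set. For the second item we arrange that this set contains a complete orbit of $f_s$ for every $s\in[-1/2,1/2]$.

Let $h$ be a $C^\infty$ diffeomorphism of a closed surface $S$ with a locally maximal horseshoe $\Sigma$. We require that $\Sigma$ be conjugate to the full shift on the alphabet $\{0,1\}^3$, with contraction stronger than $1/4$ and expansion stronger than $4$. We write the points of $\Sigma$ as sequences $(i_n,j_n,k_n)_{n\in\Z}$.

\begin{lema}\label{coding}
There are a compact invariant set $Z\subset\Sigma$ without periodic points, a continuous function $\Gamma:S\to[0,1]$ and a $C^\infty$ function $\phi:S\to\R$ with the following property. For every $s\in[-1/2,1/2]$ there is a nonempty invariant set $Z_s\subset Z$ on which
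\[\Gamma\circ h=\Gamma+\phi+s.\]
\end{lema}

\begin{proof}
We use a second order sigma-delta coding (compare \cite{DD}). Consider the solutions of
\[t_{n+1}=t_n+c-i_n,\qquad v_{n+1}=v_n+t_n-j_n\qquad(n\in\Z),\]
with $c,t_n,v_n\in[0,1]$ and $i_n,j_n\in\{0,1\}$. They form a compact shift-invariant set. Every $c\in[0,1]$ occurs: solve the equations modulo $1$ and take representatives in $[0,1)$.

The symbols $(i_n,j_n)_{n\in\Z}$ determine $c$ and $t_0$. Indeed, for two solutions with the same symbols, $t_n-t_n'=t_0-t_0'+n(c-c')$ is bounded, so $c=c'$. Then $v_n-v_n'=v_0-v_0'+n(t_0-t_0')$ is bounded, so $t_0=t_0'$. The symbol sequences that occur thus form a subshift on which $c$ and $t_0$ are functions with compact graphs, hence continuous.

Let $Z$ be the product of this subshift with a nonempty subshift without periodic points in the coordinates $(k_n)$. Let $\Gamma:S\to[0,1]$ be a continuous extension of $t_0$, and let $\phi$ be a smooth extension of the locally constant function $1/2-i_0$ on $\Sigma$. Then $Z_s=\{x\in Z:c(x)=1/2+s\}$ has the required property.
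\end{proof}

Choose a $C^\infty$ function $\rho:S\to[0,1/4]$ that vanishes exactly on $Z$.

\begin{lema}\label{graph}
Let $g(x,t)=t+\phi_0(x)-\rho(x)t-\Psi(x,t)$, where $\phi_0$ and $\Psi$ are $C^1$. Suppose that $0\leq\partial_t\Psi\leq1/4$, that $\partial_t\Psi$ has at most one zero in each fiber, and that $\partial_t\Psi=1/4$ for large $|t|$. Then the set $\La_s$ of points of $\Sigma\times\R$ with bounded $f_s$-orbit is the graph of a function $\gamma_s:\Sigma\to\R$, and $\gamma_s(x)$ is continuous in $(s,x)$. The sets $\La_s$ and the maps $\varphi_s(x,\gamma_0(x))=(x,\gamma_s(x))$ have the properties listed before the two items of Theorem \ref{examples}.
\end{lema}

\begin{proof}
We have $1/2\leq\partial_tg\leq1$, and each fiber map strictly decreases distances. Let $s$ vary in a compact interval. For large $R$, the fiber maps of $f_s$ send $[-R,R]$ into itself and move every point outside this interval at least one unit towards it. So every bounded orbit stays in $[-R,R]$. Intersecting the nested images of $[-R,R]$ gives a bounded orbit over each orbit of $\Sigma$.

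Suppose that two bounded orbits lie over the same base orbit and have distances $d_n$ with $d_0>0$. Then $d_n\geq d_0$ for $n\leq0$. By compactness there is $\epsilon>0$ with $d_{n+1}\leq d_n-\epsilon$ for all $n\leq0$. This makes $d_n$ unbounded as $n\to-\infty$, which is impossible. Hence $\La_s$ is a graph. The set of triples $(s,x,\gamma_s(x))$ is compact, so $\gamma$ is continuous.

It follows that $f_s$ on $\La_s$ is conjugate to $h$ on $\Sigma$, that $\La_s$ is locally maximal, and that $\varphi_s$ is a conjugacy. The fiber direction is invariant, and $Df_s$ acts on the quotient bundle as $Dh$. The bounds on $\partial_tg$ and on the rates of $h$ give partial hyperbolicity with the fiber direction as center. Finally, a periodic orbit of $h$ in $\Sigma$ avoids $Z$, so $\partial_tg\leq1-\rho<1$ above it. Thus all periodic points of $\La_s$ are hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
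For the first item take $\phi_0=0$. Let $\Psi=\Psi(t)$ be an odd function as in Lemma \ref{graph}, smooth away from $0$ and equal to $t|t|^{r-1}$ near $0$. Then $\gamma_0=0$. For small $|s|$, the fiber maps of $f_s$ send $[-|s|^{1/r},|s|^{1/r}]$ into itself, so $|\gamma_s|\leq|s|^{1/r}$. On the invariant set $Z\times\{0\}$ we have $\partial_tg=1$, so $\La_0$ is not hyperbolic.

For the second item take $\phi_0=\phi$. Choose $C^\infty$ functions $\chi_\pm:S\times\R\to[0,1/4]$ such that $\chi_\pm$ is positive exactly on the open set $\{\pm(t-\Gamma(x))>0\}$ and equals $1/4$ for $\pm t\geq2$. Put
\[\Psi(x,t)=\int_{-1}^{t}\chi_+(x,u)\,du-\int_{t}^{2}\chi_-(x,u)\,du.\]
This function is $C^\infty$, although $\Gamma$ is only continuous. Both $\Psi$ and $\partial_t\Psi=\chi_++\chi_-$ vanish on the graph of $\Gamma$, and $0<\partial_t\Psi\leq1/4$ elsewhere. So Lemma \ref{graph} applies.

Let $|s|\leq1/2$ and $x\in Z_s$. Since $\rho(x)=0$, Lemma \ref{coding} gives
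\[g(x,\Gamma(x))+s=\Gamma(x)+\phi(x)+s=\Gamma(h(x)),\qquad \partial_tg(x,\Gamma(x))=1.\]
The graph of $\Gamma$ over $Z_s$ is therefore a nonempty invariant subset of $\La_s$ along which $Df_s$ is an isometry on the center. Hence $\La_s$ is not hyperbolic.
\end{proof}

\end{document}
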